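\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks[1]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Best Constants\\
in the Free Rosenthal and Khintchine Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least upper bound for the $p$th absolute moment of a sum of free centered random variables,
given the sum $A$ of their $p$th absolute moments and the sum $B$ of their variances.
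For $2<p\le4$ it is $A+s_pB^{p/2}$, where $s_p$ is the $p$th absolute moment of the standard semicircle law.
For $p\ge5$ it is the $p$th absolute moment of a centered free Poisson law.
For symmetric summands we find the bound for every $p>2$;
for nonsymmetric summands the range $4<p<5$ is left open.
Below the exponent four, the proof rests on a lower bound for the logarithmic potential
in terms of the reciprocal Cauchy transform at the same point.
We also determine the best constants in the free Khintchine inequality for every $p>0$.
\end{abstract}


\section{Introduction}

This paper is about sharp moment inequalities for sums of freely independent random variables.
For classically independent centered summands, Rosenthal's inequality \cite{Rosenthal}
bounds the $p$th absolute moment of the sum in terms of two quantities:
the sum of the $p$th absolute moments and the sum of the variances.
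The same two quantities control a free sum, and we ask for the exact bound.

For a probability measure $\mu$ on $\R$ and $p>0$, let $\beta_p(\mu)=\int_\R|x|^p\,\mu(dx)$.
Unless otherwise stated, $p>2$, and $\mu_1,\dots,\mu_n$ are probability measures
with mean zero and finite $p$th absolute moment, not all equal to $\delta_0$. We put
\[
 \rho=\mu_1\boxplus\dots\boxplus\mu_n,\qquad
 A=\sum_{j=1}^n\beta_p(\mu_j),\qquad
 B=\sum_{j=1}^n\beta_2(\mu_j),\qquad
 c=\Bigl(\frac AB\Bigr)^{1/(p-2)}.
\]
Here $\boxplus$ is free additive convolution. Thus $\beta_p(\rho)=\|X_1+\dots+X_n\|_p^p$
for free self-adjoint elements $X_j$, with laws $\mu_j$, of the $L^p$ space of a tracial von Neumann algebra.

The extremal laws are freely infinitely divisible.
For a finite positive measure $H$ with compact support, let $\pi_H$ be the compactly supported law with free cumulants
\[
 \kappa_1(\pi_H)=0,\qquad \kappa_k(\pi_H)=\int_\R x^{k-2}\,H(dx)\quad(k\ge2);
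\]
see \cite[Lecture~13]{NS}.
Then $\gamma_B=\pi_{B\delta_0}$ is the semicircle law of variance $B$,
and $\pi_{B\delta_c}$ is the centered free Poisson law with jump size $c$ and rate $B/c^2$.
We write
\[
 s_p=\beta_p(\gamma_1)=\frac{2^p\,\Gamma((p+1)/2)}{\sqrt\pi\,\Gamma(p/2+2)}.
\]

Our aim is to find the least upper bound for $\beta_p(\rho)$ in terms of $A$ and $B$.
The main results, Theorems~\ref{thm:low} and~\ref{thm:high}, give
\begin{equation}\label{eq:overview}
 \beta_p(\rho)\le
 \begin{cases}
 A+s_pB^{p/2},&2<p\le4,\\[1mm]
 \beta_p\bigl(\pi_{B(\delta_{-c}+\delta_c)/2}\bigr),&p\ge4\text{ and all $\mu_j$ are symmetric},\\[1mm]
 \beta_p(\pi_{B\delta_c}),&p\ge5.
 \end{cases}
\end{equation}
Theorem~\ref{thm:sharp} shows that each of these bounds is optimal for all values of $A$ and $B$,
and that the first remains optimal for symmetric summands.
The problem is therefore solved for all $p>2$ in the symmetric case, and for all $p\notin(4,5)$ in general.
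We have not been able to treat nonsymmetric summands when $4<p<5$.

In addition, Theorem~\ref{thm:khintchine} shows that, for free Haar unitaries $u_j$,
complex numbers $a_j$ with $\sum|a_j|^2=1$, and every $p>0$,
\begin{equation}\label{eq:overview-K}
 \min\{1,s_p\}\le\Bigl\|\sum_{j=1}^na_ju_j\Bigr\|_p^p\le\max\{1,s_p\},
\end{equation}
and that both constants are optimal.

We now review the earlier work.
Voiculescu \cite{V86} proved the inequality
\begin{equation}\label{eq:Voiculescu}
 \|X_1+\dots+X_n\|_\infty\le\max_j\|X_j\|_\infty+2B^{1/2},
\end{equation}
which corresponds to $p=\infty$.
Junge, Parcet and Xu \cite{JPX} proved the free Rosenthal inequality for finite $p$, in a much more general setting.
Their result gives $\beta_p(\rho)^{1/p}\le C(A^{1/p}+B^{1/2})$ with an absolute constant $C$,
but it does not identify the best constant.
The upper bound in \eqref{eq:overview-K} for even integers $p$ is due to Bo\.zejko \cite{Bozejko};
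see Buchholz \cite{Buchholz} for operator coefficients.
Recently Hein\"avaara \cite{Hei26} showed that free convolution is dominated by classical convolution
on functions with nonnegative fourth derivative, and Soong \cite{Soong} studied higher-order convex orders under free convolution.
Hein\"avaara's theorem transfers the classical bounds to free sums when $p\ge3$, but the resulting constants are too large:
it gives $A+3B^2$ for $p=4$, instead of $A+2B^2$.
As far as we know, the free best constants had not been found for general real $p$ in either inequality.

The corresponding classical problems have a long history.
Haagerup \cite{Haagerup} found the best Khintchine constants for all $p>0$.
The extremal law there changes at $p\approx1.85$, while \eqref{eq:overview-K} shows no such transition.
The exact Rosenthal bound for symmetric summands is due to Utev \cite{Utev},
Figiel, Hitczenko, Johnson, Schechtman and Zinn \cite{FHJSZ}, and Ibragimov and Sharakhmetov \cite{IS}.
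For centered summands, Pinelis \cite{Pinelis} obtained it for $2<p\le3$ and $p\ge5$.
For $p\ge4$ we follow the plan of Utev and Pinelis:
we pass to an accompanying infinitely divisible law and then vary its L\'evy measure.
Their proofs use conditioning and the linearity of classical convolution in each factor, and neither is available for $\boxplus$.
We use subordination and the tracial joint spectral measures of Hein\"avaara \cite{Hei25} instead.
For $p<4$ we use a different argument, which compares logarithmic potentials at each point of the imaginary axis.

The paper is arranged as follows.
Section~\ref{sec:one} contains the estimate for the logarithmic potential,
and Section~\ref{sec:low} applies it to exponents up to four.
In Section~\ref{sec:compare}, we compare free sums with infinitely divisible laws,
and in Section~\ref{sec:high}, we treat exponents above four.
Optimality is proved in Section~\ref{sec:sharp}, and the Khintchine inequality in Section~\ref{sec:bernoulli}.
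We write $\C^+$ for the upper half-plane, $\log$ for the principal branch,
and $\check H$ for the image of a measure $H$ under $x\mapsto-x$.


\section{A one-point estimate for the logarithmic potential}\label{sec:one}

For a compactly supported probability measure $\mu$ and $z\in\C^+$, put
\[
 \Psi_\mu(z)=\int_\R\log(z-x)\,\mu(dx),\qquad
 G_\mu(z)=\Psi_\mu'(z),\qquad F_\mu(z)=\frac1{G_\mu(z)}.
\]
Let $\cF$ be the set of all such functions $F_\mu$.
By \cite[Proposition~2.2]{Maassen}, it consists exactly of the functions
\begin{equation}\label{eq:Maassen}
 F_\mu(z)=z-m-\int_\R\frac{\sigma(ds)}{z-s},
\end{equation}
where $m\in\R$ and $\sigma$ is a finite positive measure with compact support.
Here $m$ is the mean of $\mu$ and $\sigma(\R)$ is its variance.
In particular, $\cF$ is convex and invariant under adding real constants, and $\im F_\mu(z)\ge\im z$.

We use the subordination theorem of Voiculescu and Biane \cite{V93,Biane}.
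If $\mu_1,\dots,\mu_n$ have compact support and $\rho$ is their free convolution,
then there are $\omega_1,\dots,\omega_n\in\cF$ such that
\begin{equation}\label{eq:subordination}
 F_\rho=F_{\mu_j}\circ\omega_j\quad(1\le j\le n),\qquad
 \sum_{j=1}^n\bigl(F_\rho(z)-\omega_j(z)\bigr)=F_\rho(z)-z.
\end{equation}

For $y>0$, define
\[
 L_\mu(y)=\frac12\int_\R\log\Bigl(1+\frac{x^2}{y^2}\Bigr)\mu(dx)=\re\Psi_\mu(iy)-\log y,
 \qquad
 M_\mu(y)=\frac{\beta_2(\mu)}{2y^2}-L_\mu(y).
\]
Since $u-\log(1+u)$ is nonnegative and increasing for $u\ge0$, the function $M_\mu$ is nonnegative and nonincreasing.
By Tonelli's theorem and scaling, there are constants $k_p\in(0,\infty)$, independent of $\mu$, such that
\begin{equation}\label{eq:Mellin}
 k_p\beta_p(\mu)=
 \begin{cases}
 \displaystyle\int_0^\infty L_\mu(y)y^{p-1}\,dy,&0<p<2,\\[3mm]
 \displaystyle\int_0^\infty M_\mu(y)y^{p-1}\,dy,&2<p<4.
 \end{cases}
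\end{equation}

\begin{lemma}[One-point estimate]\label{lem:one}
Let $\mu$ have compact support, mean zero and variance $u$.
Let $\omega\in\C^+$ and $F=F_\mu(\omega)$. Then
\begin{equation}\label{eq:one}
 \re\Psi_\mu(\omega)-\log|F|
 \ge\frac{u}{2|F|^2}-M_\mu(\im\omega)-\frac{\im(F-\omega)}{\im F}.
\end{equation}
\end{lemma}
\begin{proof}
Both sides vanish if $u=0$, so let $u>0$.
Both sides are also unchanged when $\mu$ and $\omega$ are dilated by the same factor.
We may therefore take $\omega=\alpha+i$ with $\alpha\in\R$.

\smallskip\noindent
\emph{Step 1: Choice of parameters.}
Write $F-\omega=\eta+i\kappa$ and $F=a+iK$, so that $a=\alpha+\eta$ and $K=1+\kappa$.
By \eqref{eq:Maassen} and the Cauchy--Schwarz inequality,
\[
 \kappa=\int\frac{\sigma(ds)}{|\omega-s|^2}\in(0,u],\qquad \eta^2+\kappa^2\le u\kappa.
\]
Define $\xi\ge0$ and $\theta\in[0,1)$ by
\[
 u=\kappa(1+\xi^2),\qquad \theta=\frac{a^2}{|F|^2}.
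\]
Then
\begin{equation}\label{eq:parameters}
 |\eta|\le\kappa\xi,\qquad |\alpha|\le|a|+\kappa\xi,\qquad
 \frac1{|F|^2}=\frac{1-\theta}{K^2},\qquad a^2=\frac{K^2\theta}{1-\theta}.
\end{equation}
Put
\[
 w(x)=\frac{|F|^2}{|\omega-x|^2},\qquad I=\int\log\bigl(w(x)(1+x^2)\bigr)\,\mu(dx).
\]
Since $I=2\log|F|-2\re\Psi_\mu(\omega)+u-2M_\mu(1)$, inequality \eqref{eq:one} is equivalent to
\begin{equation}\label{eq:I-goal}
 I\le\kappa(1+\xi^2)\frac{K^2-1+\theta}{K^2}+\frac{2\kappa}K.
\end{equation}

\smallskip\noindent
\emph{Step 2: Two applications of Jensen's inequality.}
We have $\int w\,d\mu=-|F|^2\im G_\mu(\omega)=K$.
Also, $xF/(\omega-x)=\omega F/(\omega-x)-F$ and $\int F/(\omega-x)\,\mu(dx)=1$. Hence
\[
 \int x^2w(x)\,\mu(dx)=K|\omega|^2-2\re(\omega\overline F)+|F|^2
 =\kappa|\omega|^2+|F-\omega|^2,
\]
and so $\int(1+x^2)w\,d\mu=K^2+\eta^2+\kappa\alpha^2$.
Jensen's inequality and \eqref{eq:parameters} give
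\[
 I\le\log\bigl(K^2+\kappa^2\xi^2+\kappa(|a|+\kappa\xi)^2\bigr).
\]
If we apply Jensen's inequality to $\log w$ and $\log(1+x^2)$ separately, we get
\[
 I\le\log\bigl(K(1+u)\bigr)=\log\bigl(K^2+\kappa^2\xi^2+\kappa\xi^2\bigr).
\]
Let $r=\min\{\xi,|a|+\kappa\xi\}$. Using $2\log K\le K-K^{-1}=\kappa+\kappa/K$, we obtain
\[
 I\le\log\bigl(K^2+\kappa^2\xi^2+\kappa r^2\bigr)
 \le\kappa+\frac\kappa K+\frac{\kappa(\kappa\xi^2+r^2)}{K^2}.
\]
Compare the last expression with the right side of \eqref{eq:I-goal}, and multiply by $K^2/\kappa$.
Since $K^2-1-\kappa=\kappa K$, it remains to prove
\begin{equation}\label{eq:r-goal}
 r^2\le\kappa+\theta+d\xi^2,\qquad\text{where }d=\kappa K+\theta.
\end{equation}

\smallskip\noindent
\emph{Step 3: The elementary inequality.}
If $d\ge1$, then \eqref{eq:r-goal} follows from $r\le\xi$.
Otherwise $\kappa<d<1$. A minimum is at most any weighted average, so
\[
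 r\le\frac{d-\kappa}{1-\kappa}\,\xi+\frac{1-d}{1-\kappa}\bigl(|a|+\kappa\xi\bigr)
 =d\xi+(1-d)\frac{|a|}{1-\kappa}.
\]
By convexity, $r^2\le d\xi^2+(1-d)a^2/(1-\kappa)^2$.
In view of the formula for $a^2$ in \eqref{eq:parameters}, it suffices to show that
\[
 K^2\theta(1-\theta-\kappa K)\le(1-\kappa)^2(\kappa+\theta)(1-\theta).
\]
Because $K^2-(1-\kappa)^2=4\kappa$, this is equivalent to
\[
 4\theta(1-\theta)\le K^3\theta+(1-\kappa)^2(1-\theta).
\]
Multiply the right side by $(1-\theta)+\theta=1$.
The Cauchy--Schwarz inequality shows that it is at least $\theta(1-\theta)(K^{3/2}+1-\kappa)^2$.
Finally, $K^{3/2}+1-\kappa\ge K+1-\kappa=2$.
This proves \eqref{eq:r-goal}, and hence the lemma.
\end{proof}


\section{Upper bounds for exponents up to four}\label{sec:low}

It is enough to prove \eqref{eq:overview} for compactly supported measures.
Indeed, we may replace each $X_j$ by $X_j\mathbf1_{[-N,N]}(X_j)$ minus its mean.
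This preserves freeness and symmetry, and the new variables converge to $X_j$ in $L^p$ as $N\to\infty$.
The right sides of \eqref{eq:overview} are continuous in $(A,B)\in(0,\infty)^2$,
so the bounds pass to the limit.
In the proofs in Sections~\ref{sec:low}--\ref{sec:high}, all measures have compact support.

\begin{theorem}\label{thm:low}
If $2<p\le4$, then
\begin{equation}\label{eq:low}
 \beta_p(\rho)\le A+s_pB^{p/2}.
\end{equation}
\end{theorem}
\begin{proof}
For $p=4$ we have $s_4=2$, and additivity of the fourth free cumulant gives
$\beta_4(\rho)=A-2\sum_j\beta_2(\mu_j)^2+2B^2$.
For $2<p<4$, by \eqref{eq:Mellin}, it suffices to prove
\begin{equation}\label{eq:pointwise}
 M_\rho(y)\le\sum_{j=1}^nM_{\mu_j}(y)+M_{\gamma_B}(y)\qquad(y>0).
\end{equation}

We start from the known identity (compare \cite{AJ})
\begin{equation}\label{eq:potential}
 \Psi_\rho=\log F_\rho+\sum_{j=1}^n\bigl(\Psi_{\mu_j}\circ\omega_j-\log F_\rho\bigr).
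\end{equation}
To check it, note that by \eqref{eq:subordination} the right side has derivative
$G_\rho\,\bigl(F_\rho+\sum_j(\omega_j-F_\rho)\bigr)'=G_\rho$,
and that both sides are $\log z+o(1)$ at infinity.

Fix $y>0$, and put $F=F_\rho(iy)$ and $g=1/|F|$.
Apply Lemma~\ref{lem:one} to $\mu_j$ at the point $\omega_j(iy)$.
Since $\im\omega_j(iy)\ge y$, we have $M_{\mu_j}(\im\omega_j(iy))\le M_{\mu_j}(y)$.
Moreover, \eqref{eq:subordination} gives
\[
 \sum_{j=1}^n\frac{\im(F-\omega_j(iy))}{\im F}=1-\frac y{\im F}\le1-yg.
\]
Taking real parts in \eqref{eq:potential}, we obtain
\[
 L_\rho(y)+\sum_{j=1}^nM_{\mu_j}(y)\ge yg-1-\log(yg)+\frac B2g^2=:\ell(g).
\]

The function $\ell$ is convex on $(0,\infty)$, and it is smallest at the positive solution $g_0$ of $y=1/g_0-Bg_0$.
For the semicircle law, $G=G_{\gamma_B}(z)$ satisfies $z=1/G+BG$, so $G_{\gamma_B}(iy)=-ig_0$.
Differentiation and comparison at infinity show that
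\[
 \Psi_{\gamma_B}(z)=zG-1+\log(1/G)-\frac B2G^2.
\]
Thus $\ell(g)\ge\ell(g_0)=L_{\gamma_B}(y)$.
Since $\rho$ and $\gamma_B$ have the same variance, this is \eqref{eq:pointwise}.
\end{proof}


\section{Comparison with infinitely divisible laws}\label{sec:compare}

For $k\ge1$, let $\cP_k$ be the cone of functions
\[
 \Xi(z)=\int_\R\frac{m(dx)}{(z-x)^k},
\]
where $m$ is a finite positive measure with compact support.
For a polynomial $f$ and a Laurent series $\Xi$ at infinity,
let $\langle f,\Xi\rangle$ be the coefficient of $z^{-1}$ in $f'(z)\Xi(z)$. Then
\begin{equation}\label{eq:pairing}
 \langle f,\Xi\rangle=\frac1{(k-1)!}\int f^{(k)}\,dm\quad(\Xi\in\cP_k),
 \qquad
 \langle f,\Psi_{\mu}-\Psi_{\nu}\rangle=\int f\,d\nu-\int f\,d\mu.
\end{equation}
The first formula defines $\langle f,\Xi\rangle$ for $f\in C^k(\R)$ and $\Xi\in\cP_k$.
Linear identities between such pairings extend from polynomials to sufficiently smooth $f$ by approximation on a compact interval.
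In particular, if $\Psi_\mu-\Psi_\nu\in\cP_k$ and $f^{(k)}\ge0$, then $\int f\,d\mu\le\int f\,d\nu$.

\begin{lemma}\label{lem:cones}
The cones $\cP_k$ have the following properties.
\begin{enumerate}
\item[(i)] Let $\Xi_t\in\cP_k$, where $t$ ranges over a compact subset of a Euclidean space,
and suppose that the Laurent coefficients of $\Xi_t$ are continuous in $t$.
Integrate these coefficients against a finite positive measure $\lambda$.
If the resulting series $\Xi$ converges near infinity, then $\Xi\in\cP_k$ and $\Xi=\int\Xi_t\,\lambda(dt)$ on $\C^+$.
\item[(ii)] If $\Xi\in\cP_k$, $\widetilde\Xi\in\cP_l$ and $F\in\cF$, then
$\Xi\widetilde\Xi\in\cP_{k+l}$, $-\Xi'\in\cP_{k+1}$ and $\Xi\circ F\in\cP_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the representing measures $m_t$ are weakly continuous in $t$, by the method of moments.
The moments of $m=\int m_t\,\lambda(dt)$ grow at most geometrically, because $\Xi$ converges near infinity.
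Hence $m$ has compact support and represents $\Xi$.

In (ii), the assertion about products follows from
\[
 \frac1{(z-x)^k(z-x')^l}
 =\frac{(k+l-1)!}{(k-1)!\,(l-1)!}\int_0^1\frac{\theta^{k-1}(1-\theta)^{l-1}}{(z-\theta x-(1-\theta)x')^{k+l}}\,d\theta,
\]
and the assertion about derivatives is immediate.
For real $x$ we have $F-x\in\cF$, so $(F-x)^{-1}\in\cP_1$ and $(F-x)^{-k}\in\cP_k$.
Now integrate in $x$ and use (i).
\end{proof}

We next recall how $\Psi_\mu$ varies with $\mu$; formulas of this kind are familiar from infinitesimal free probability \cite{BS}.
Let $Q_\mu(w)=\sum_{k\ge1}\kappa_k(\mu)w^k/k$.
Its derivative is the $R$-transform. Thus $Q_\mu$ is additive under $\boxplus$,
and $G=G_\mu(z)$ satisfies $z=1/G+Q_\mu'(G)$ near infinity. It follows that
\[
 \Psi_\mu(z)=zG-1+\log(1/G)-Q_\mu(G),
\]
and that the partial derivative of the right side with respect to $G$ vanishes.
Consequently, if the moments of $\rho_t$ are polynomials in $t$, then
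\begin{equation}\label{eq:variation}
 \partial_t\Psi_{\rho_t}=-(\partial_tQ_{\rho_t})\circ G_{\rho_t}.
\end{equation}
Here and below, derivatives and integrals in a parameter are taken coefficient by coefficient in the expansion at infinity.
We have
\[
 Q_{\pi_H}(w)=\int\Lambda_x(w)\,H(dx),\qquad
 \Lambda_x(w)=\frac{-\log(1-xw)-xw}{x^2}=\int_0^1\frac{\theta w^2}{1-\theta xw}\,d\theta,
\]
where $\Lambda_0(w)=w^2/2$.
Suppose that $\rho_t=\mu_{1,t}\boxplus\dots\boxplus\mu_{n,t}\boxplus\pi_{(1-t)H}$,
and that the moments of each $\mu_{j,t}$ are polynomials in $t$.
Let $\omega_{j,t}$ be the subordination function of $\mu_{j,t}$.
Applying \eqref{eq:variation} both to $\rho_t$ and to $\mu_{j,t}$, we get
\begin{equation}\label{eq:variation-sum}
 \partial_t\Psi_{\rho_t}
 =\sum_{j=1}^n(\partial_t\Psi_{\mu_{j,t}})\circ\omega_{j,t}+\int\Lambda_x(G_{\rho_t})\,H(dx).
\end{equation}

\begin{lemma}[The accompanying law]\label{lem:accompanying}
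Let $H(dx)=\sum_jx^2\mu_j(dx)$. If $p\ge4$, then $\beta_p(\rho)\le\beta_p(\pi_H)$.
\end{lemma}
\begin{proof}
In \eqref{eq:variation-sum}, take $\mu_{j,t}=(1-t)\delta_0+t\mu_j$ for $0\le t\le1$.
Then $\rho_0=\pi_H$ and $\rho_1=\rho$. Put $F=F_{\rho_t}$ and
\[
 U_j(z)=\partial_t\Psi_{\mu_{j,t}}(z)=\int\log(1-x/z)\,\mu_j(dx).
\]
Since $\mu_j$ has mean zero, $\int\Lambda_x(1/F)\,x^2\mu_j(dx)=-U_j(F)$. Therefore
\[
 \partial_t\Psi_{\rho_t}=\sum_j\bigl(U_j(\omega_{j,t})-U_j(F)\bigr)
 =\sum_j(\omega_{j,t}-F)\int_0^1U_j'\bigl(\theta\omega_{j,t}+(1-\theta)F\bigr)\,d\theta.
\]
By \eqref{eq:Maassen}, $z-F_\mu(z)\in\cP_1$ whenever $\mu$ has mean zero.
Lemma~\ref{lem:cones} then gives
\[
 \omega_{j,t}-F=\omega_{j,t}-F_{\mu_{j,t}}\circ\omega_{j,t}\in\cP_1,\qquad
 U_j'(z)=\frac1z\,G_{\mu_j}(z)\bigl(z-F_{\mu_j}(z)\bigr)\in\cP_3.
\]
Since $\theta\omega_{j,t}+(1-\theta)F\in\cF$, we conclude that $\partial_t\Psi_{\rho_t}\in\cP_4$.
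Integration in $t$ gives $\Psi_\rho-\Psi_{\pi_H}\in\cP_4$.
Now apply \eqref{eq:pairing} to $f(x)=|x|^p$.
\end{proof}

\begin{lemma}[Aligning the jumps]\label{lem:signs}
Let $p\ge5$ and $f(x)=|x|^p$. Let $H^+$ be the image of $H$ under $x\mapsto|x|$. Then
\begin{equation}\label{eq:signs}
 \beta_p(\pi_H)\le\beta_p(\pi_{H^+}),\qquad \bigl\langle f,G_{\pi_{H^+}}^3\bigr\rangle\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Write $H=H_1+\check H_2$ with $H_1,H_2$ supported on $[0,\infty)$, so that $H^+=H_1+H_2$.
For $s,t\in[-1,1]$, put
\[
 H_j^s=\frac{1+s}2H_j+\frac{1-s}2\check H_j,\qquad \rho_{s,t}=\pi_{H_1^s+H_2^t}.
\]
Let $\Psi$, $G$ and $F$ be the transforms of $\rho_{s,t}$.
The derivative of $Q'_{\pi_{H_j^s}}(w)$ with respect to $s$ is
\[
 r_j(w)=\frac12\int\Bigl(\frac w{1-xw}-\frac w{1+xw}\Bigr)H_j(dx)=\int\frac{xw^2}{1-x^2w^2}\,H_j(dx).
\]
Since $H_j$ is supported on $[0,\infty)$,
\[
 r_j(G)=\int\frac{x\,H_j(dx)}{(F-x)(F+x)}\in\cP_2.
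\]
By \eqref{eq:variation}, $\partial_s\Psi=-\int_0^Gr_1(w)\,dw$ and $\partial_t\Psi=-\int_0^Gr_2(w)\,dw$.
Differentiation in $z$ gives $\partial_sG=-G'r_1(G)$ and $\partial_tG=-G'r_2(G)$.
As $-G'\in\cP_2$, it follows that
\begin{align*}
 -\partial_t\partial_s\Psi&=(-G')\,r_1(G)\,r_2(G)\in\cP_6,\\
 (\partial_s+\partial_t)G^3&=3G^2(-G')\bigl(r_1(G)+r_2(G)\bigr)\in\cP_6.
\end{align*}
Integrate the first relation over $[-1,1]^2$, and the second along the segment from $(0,0)$ to $(1,1)$.
For every $h\in C^6(\R)$ with $h^{(6)}\ge0$, we obtain
\[
 \int h\,d(\rho_{1,1}+\rho_{-1,-1})\ge\int h\,d(\rho_{1,-1}+\rho_{-1,1}),\qquad
 \bigl\langle h,G_{\rho_{1,1}}^3\bigr\rangle\ge\bigl\langle h,G_{\rho_{0,0}}^3\bigr\rangle.
\]
For $p\ge5$ the function $f^{(4)}$ is convex. By mollification, both inequalities hold with $h=f$.

The law $\rho_{-s,-t}$ is the reflection of $\rho_{s,t}$, and $\rho_{1,1}=\pi_{H^+}$, $\rho_{1,-1}=\pi_H$.
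Since $f$ is even, the first assertion follows.
The measure representing $G_{\rho_{0,0}}^3$ in $\cP_3$ is symmetric and $f'''$ is odd.
Hence $\langle f,G_{\rho_{0,0}}^3\rangle=0$, which gives the second assertion.
\end{proof}


\section{Upper bounds for exponents above four}\label{sec:high}

In this section $p\ge4$, $q=p-2$ and $f(x)=|x|^p$.
For a compactly supported probability measure $\mu$ and $x\in\R$, we have
\[
 \Lambda_x(G_\mu)=\int_0^1\frac{\theta\,G_\mu}{F_\mu-\theta x}\,d\theta\in\cP_2.
\]
We may therefore define
\[
 \chi_\mu(x)=\langle f,\Lambda_x(G_\mu)\rangle.
\]
Suppose that $\mu$ is supported on $[-R,R]$. Then $|G_\mu(z)|\le1/(|z|-R)$ for $|z|>R$,
so the measure representing $\Lambda_x(G_\mu)$ is supported on $[-R-|x|,R+|x|]$.
Its moments are polynomials in $x$ and in the moments of $\mu$.
Hence, for fixed $R$, the number $\chi_\mu(x)$ is jointly continuous in $x$ and $\mu$ under weak convergence.
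For the same reason, $\langle f,G_\mu^3\rangle$ is continuous in $\mu$.

We say that a function $\psi$ is \emph{concave in $x^q$} if $u\mapsto\psi(u^{1/q})$ is concave on $[0,\infty)$.

\begin{lemma}\label{lem:concave}
Let $\mu$ have compact support and mean zero.
\begin{enumerate}
\item[(i)] The function $\chi_\mu(x)+\chi_\mu(-x)$ is concave in $x^q$.
\item[(ii)] If $p\ge5$, then $\chi_\mu(x)-\frac13\langle f,G_\mu^3\rangle\,x$ is concave in $x^q$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the continuity just noted, we may assume that $\mu=\sum_{i=1}^Nw_i\delta_{\lambda_i}$.
Write $\chi=\chi_\mu$ and $G=G_\mu$.

\smallskip\noindent
\emph{Step 1: A rank-one perturbation.}
Let $T=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$,
and let $P$ be the orthogonal projection onto the vector $(\sqrt{w_1},\dots,\sqrt{w_N})$. Then
\[
 -\log\frac{\det(z-T-xP)}{\det(z-T)}=-\log\bigl(1-xG(z)\bigr)=xG(z)+x^2\Lambda_x(G(z)).
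\]
Pairing with $f$, as in \eqref{eq:pairing}, gives
\begin{equation}\label{eq:rank-one}
 \varphi(x):=\tr|T+xP|^p=\tr|T|^p+x\int f'\,d\mu+x^2\chi(x).
\end{equation}

\smallskip\noindent
\emph{Step 2: Reduction to scalars.}
By the main theorem of Hein\"avaara \cite{Hei25}, applied to the Hermitian matrices $T$ and $P$,
there is a positive measure $\nu$ on $\R^2$ such that
\begin{equation}\label{eq:tjsm}
 \tr|sT+xP|^p=\int_{\R^2}|sa+xb|^p\,\nu(da,db)\qquad(s,x\in\R).
\end{equation}
In particular, $|a|^p+|b|^p$ is $\nu$-integrable, which justifies the differentiations below.
Taylor's formula and \eqref{eq:rank-one} yield
\begin{equation}\label{eq:mixture}
 \chi(x)=\int_0^1(1-\theta)\varphi''(\theta x)\,d\theta=\int_{\R^2}|a+bx|^q\,W(da,db),
\end{equation}
where $W$ is the image of $p(p-1)(1-\theta)b^2\,d\theta\,\nu(da,db)$ under $(\theta,a,b)\mapsto(a,\theta b)$.

Now put $x=1$ in \eqref{eq:tjsm} and differentiate at $s=0$.
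The left side has derivative $\tr(f'(P)T)=p\tr(PT)$, which is zero because $\mu$ has mean zero.
Thus $\int ab|b|^{p-2}\,d\nu=0$, and hence
\begin{equation}\label{eq:centered}
 \int ab|b|^{q-2}\,dW=0.
\end{equation}

\smallskip\noindent
\emph{Step 3: Concavity.}
A function $\psi\in C^2([0,\infty))$ is concave in $x^q$ if and only if
\[
 D\psi(x):=(q-1)\psi'(x)-x\psi''(x)\ge0\qquad(x>0).
\]
Direct computation gives $D|a+bx|^q=q(q-1)\,ab|a+bx|^{q-2}$.
For $x\ge0$ we have
\[
 ab\bigl(|a+bx|^{q-2}-|a-bx|^{q-2}\bigr)\ge0.
\]
Together with \eqref{eq:mixture}, this proves (i).

Suppose that $p\ge5$, so that $r=q-2\ge1$. For $x\ge0$,
\[
 ab\bigl(|a+bx|^r-|a|^r-|bx|^r\bigr)\ge0.
\]
Indeed, if $ab\ge0$, this follows from the superadditivity of $u\mapsto u^r$ on $[0,\infty)$.
If $ab<0$, it follows from $|a+bx|\le\max\{|a|,|bx|\}$.
Integrating against $W$ and using \eqref{eq:centered}, we get
\[
 D\chi(x)\ge q(q-1)\int ab|a|^{q-2}\,dW=(q-1)\chi'(0).
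\]
Hence $\chi(x)-\chi'(0)x$ is concave in $x^q$. Finally,
\[
 \Lambda_x(G)-\Lambda_0(G)=x\int_0^1\frac{\theta^2G^2}{F_\mu-\theta x}\,d\theta.
\]
The last integral belongs to $\cP_3$, and its representing measure tends weakly to that of $G^3/3$ as $x\to0$,
with supports in a fixed interval.
Therefore $\chi'(0)=\frac13\langle f,G^3\rangle$, and (ii) follows.
\end{proof}

\begin{theorem}\label{thm:high}
If $p\ge4$ and all $\mu_j$ are symmetric, then
\begin{equation}\label{eq:high-sym}
 \beta_p(\rho)\le\beta_p\bigl(\pi_{B(\delta_{-c}+\delta_c)/2}\bigr).
\end{equation}
If $p\ge5$, then, without any symmetry assumption,
\begin{equation}\label{eq:high}
 \beta_p(\rho)\le\beta_p(\pi_{B\delta_c}).
\end{equation}
\end{theorem}
\begin{proof}
Let $H(dx)=\sum_jx^2\mu_j(dx)$. Then
\begin{equation}\label{eq:constraints}
 H(\R)=B,\qquad\int|x|^q\,H(dx)=A=Bc^q,
\end{equation}
and $\beta_p(\rho)\le\beta_p(\pi_H)$ by Lemma~\ref{lem:accompanying}.

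Let $H_0,H_1$ be finite positive measures with compact support,
and put $\rho_t=\pi_{(1-t)H_0+tH_1}$. We claim that
\begin{equation}\label{eq:path}
 \beta_p(\pi_{H_1})-\beta_p(\pi_{H_0})=\int_0^1\int_\R\chi_{\rho_t}(x)\,(H_1-H_0)(dx)\,dt.
\end{equation}
With a polynomial in place of $f$, this follows from \eqref{eq:variation} and \eqref{eq:pairing}.
The free cumulants of $\rho_t$ grow at most geometrically, uniformly in $t$,
so all $\rho_t$ are supported on one compact interval.
The measures representing $\Lambda_x(G_{\rho_t})$ have mass $1/2$,
and their supports are uniformly bounded for $x$ in the supports of $H_0$ and $H_1$.
Approximating $f$ by polynomials in $C^2$ on a large interval proves \eqref{eq:path}.

In the symmetric case, take $H_0=H$ and $H_1=B(\delta_{-c}+\delta_c)/2$.
Both measures are symmetric, so $\chi_{\rho_t}$ may be replaced in \eqref{eq:path} by its even part.
By Lemma~\ref{lem:concave}(i), this is a concave function of $|x|^q$.
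Jensen's inequality and \eqref{eq:constraints} show that the inner integral is nonnegative.
This proves \eqref{eq:high-sym}.

For $p\ge5$, Lemma~\ref{lem:signs} gives $\beta_p(\pi_H)\le\beta_p(\pi_{H^+})$,
and $H^+$ also satisfies \eqref{eq:constraints}.
Take $H_0=H^+$ and $H_1=B\delta_c$.
Each measure $(1-t)H_0+tH_1$ is supported on $[0,\infty)$,
so $\langle f,G_{\rho_t}^3\rangle\ge0$ by the second assertion of Lemma~\ref{lem:signs}.
The function $x\mapsto x$ is concave in $x^q$.
Hence Lemma~\ref{lem:concave}(ii) shows that $\chi_{\rho_t}$ itself is concave in $x^q$.
Jensen's inequality again makes the inner integral in \eqref{eq:path} nonnegative, and \eqref{eq:high} follows.
\end{proof}


\section{Optimality of the upper bounds}\label{sec:sharp}

\begin{theorem}[Optimality for all values of $A$ and $B$]\label{thm:sharp}
Fix one of the three cases in \eqref{eq:overview}, and let $E_p(A,B)$ be the corresponding right side.
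For all $A,B>0$, there is a sequence of finite families of compactly supported centered measures such that,
with the obvious notation,
\[
 A_N\to A,\qquad B_N\to B,\qquad\beta_p(\rho_N)\to E_p(A,B).
\]
In the first two cases, the measures can be chosen symmetric.
\end{theorem}
\begin{proof}
We begin with the last two cases. Put $\lambda=B/c^2$, so that $\lambda c^p=A$, and let $N>\lambda$.
Take $N$ copies of
\[
 \Bigl(1-\frac\lambda N\Bigr)\delta_0+\frac\lambda{2N}(\delta_{-c}+\delta_c)
 \qquad\text{or}\qquad
 \Bigl(1-\frac\lambda N\Bigr)\delta_{-c\lambda/N}+\frac\lambda N\delta_{c-c\lambda/N},
\]
respectively. Then $A_N\to A$ and $B_N\to B$.
By the free Poisson limit theorem \cite[Lecture~12]{NS}, all moments of $\rho_N$ converge to those of
$\pi_{B(\delta_{-c}+\delta_c)/2}$ or $\pi_{B\delta_c}$, respectively.
This implies weak convergence and uniform integrability of $|x|^p$, so $\beta_p(\rho_N)\to E_p(A,B)$.

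Now let $2<p\le4$.
Let $T_N$ be a sum of $N$ free variables, each taking the values $\pm\sqrt{B/N}$ with probability $1/2$.
By \eqref{eq:Voiculescu}, $\|T_N\|_\infty\le M:=3\sqrt B$.
By the free central limit theorem, $\|T_N\|_p^p\to s_pB^{p/2}$.
Let $Z_N$ be free from these variables, equal to each of $\pm c_N$ with probability $1/(2N)$ and to $0$ otherwise,
where $c_N=(AN)^{1/p}$. For this family of $N+1$ variables,
\[
 A_N=A+B^{p/2}N^{1-p/2}\to A,\qquad B_N=B+A^{2/p}N^{2/p-1}\to B.
\]
Let $S_N=T_N+Z_N$, and write $\mathsf s_t$ for the generalized singular numbers.
We have $\mathsf s_t(Z_N)=c_N$ for $t<1/N$ and $\mathsf s_{1/N}(Z_N)=0$.
The inequality $\mathsf s_{t+u}(X+Y)\le\mathsf s_t(X)+\mathsf s_u(Y)$ \cite[Lemma~2.5]{FK} gives
\[
 \mathsf s_t(S_N)\ge c_N-M\quad(0<t<1/N),\qquad
 \mathsf s_t(S_N)\ge\mathsf s_{t+1/N}(T_N)\quad(t\ge1/N).
\]
Consequently, for large $N$,
\[
 \|S_N\|_p^p=\int_0^1\mathsf s_t(S_N)^p\,dt
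 \ge\frac{(c_N-M)^p}N+\|T_N\|_p^p-\frac{2M^p}N
 \longrightarrow A+s_pB^{p/2}.
\]
Theorem~\ref{thm:low} gives the matching bound for the upper limit.
\end{proof}

We can now read off the best constant in the usual form of Rosenthal's inequality.

\begin{corollary}\label{cor:constant}
In each of the three cases in \eqref{eq:overview}, the smallest constant $C_p$ such that
\[
 \beta_p(\rho)\le C_p\max\{A,B^{p/2}\}
\]
always holds is $E_p(1,1)$. In particular, for arbitrary centered summands,
\[
 C_p=1+s_p\quad(2<p\le4),\qquad
 C_p=\frac1{2\pi}\int_0^4|x-1|^p\sqrt{\frac{4-x}x}\,dx\quad(p\ge5).
\]
\end{corollary}
\begin{proof}
Theorem~\ref{thm:sharp} gives $C_p\ge E_p(1,1)$.
For the converse, we may assume by scaling that $\max\{A,B^{p/2}\}=1$.
Adding a free centered summand does not decrease the $L^p$ norm,
because the conditional expectation onto the algebra of the original summands removes it and is a contraction on $L^p$.
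Given $A',B'>0$, adjoin to $\mu_1,\dots,\mu_n$ the families of Theorem~\ref{thm:sharp} with parameters $A',B'$.
Applying \eqref{eq:overview} and letting $N\to\infty$, we get $\beta_p(\rho)\le E_p(A+A',B+B')$.
Now let $A'\downarrow1-A$ and $B'\downarrow1-B$.
The last formula holds because $\pi_{\delta_1}$ is the Marchenko--Pastur law of rate one, shifted by $-1$.
\end{proof}

As $p\to\infty$, the constant $C_p^{1/p}$ tends to $3$, in agreement with \eqref{eq:Voiculescu}.
For $4<p<5$, the free Poisson construction above shows that no bound smaller than the right side of \eqref{eq:high} can hold for all centered summands.
We do not know whether \eqref{eq:high} itself holds in this range.
The assumption $p\ge5$ was used in Lemma~\ref{lem:signs} and in Lemma~\ref{lem:concave}(ii).


\section{The case of Bernoulli summands}\label{sec:bernoulli}

For Bernoulli summands the term $A$ can be dropped, and exponents below two can be treated as well.

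\begin{theorem}[The free Khintchine inequality]\label{thm:khintchine}
Let $\mu_j=\frac12(\delta_{-a_j}+\delta_{a_j})$, where $a_j\ge0$ and $\sum_ja_j^2=1$. Then
\begin{equation}\label{eq:khintchine}
 s_p\le\beta_p(\rho)\le1\quad(0<p\le2),\qquad
 1\le\beta_p(\rho)\le s_p\quad(p\ge2).
\end{equation}
Consequently, \eqref{eq:overview-K} holds. The constants in \eqref{eq:khintchine} and \eqref{eq:overview-K} are optimal.
\end{theorem}
\begin{proof}
\emph{Step 1: Interpolation with the semicircle law.}
In \eqref{eq:variation-sum}, take $H=\delta_0$ and $\mu_{j,t}=\frac12(\delta_{-a_j\sqrt t}+\delta_{a_j\sqrt t})$.
Then $\rho_0=\gamma_1$ and $\rho_1=\rho$. Writing $\omega_j=\omega_{j,t}$, we have
\[
 \partial_t\Psi_{\mu_{j,t}}(z)=-\frac{a_j^2}{2(z^2-ta_j^2)},\qquad
 G_{\rho_t}=\frac{\omega_j}{\omega_j^2-ta_j^2}.
\]
Since $\Lambda_0(w)=w^2/2$ and $\sum_ja_j^2=1$, it follows that
\[
 \partial_t\Psi_{\rho_t}
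 =\sum_j\frac{a_j^2}2\Bigl(G_{\rho_t}^2-\frac1{\omega_j^2-ta_j^2}\Bigr)
 =\sum_j\frac{ta_j^4}{2(\omega_j-a_j\sqrt t)^2(\omega_j+a_j\sqrt t)^2}=:\Xi_t.
\]
By Lemma~\ref{lem:cones}, $\Xi_t\in\cP_4$, and
\begin{equation}\label{eq:bernoulli}
 \Psi_\rho-\Psi_{\gamma_1}=\int_0^1\Xi_t\,dt\in\cP_4,
\end{equation}
where the equality holds throughout $\C^+$.

\smallskip\noindent
\emph{Step 2: The inequalities.}
For $p\ge4$, \eqref{eq:bernoulli} and \eqref{eq:pairing} give $\beta_p(\rho)\le s_p$.
All the measures in Step~1 are symmetric, so $\omega_j(iy)$ is purely imaginary.
Thus $\Xi_t(iy)\ge0$, and \eqref{eq:bernoulli} gives
\[
 L_\rho(y)\ge L_{\gamma_1}(y),\qquad M_\rho(y)\le M_{\gamma_1}(y)\qquad(y>0).
\]
By \eqref{eq:Mellin}, $\beta_p(\rho)\ge s_p$ for $0<p<2$ and $\beta_p(\rho)\le s_p$ for $2<p<4$.
We have $\beta_2(\rho)=s_2=1$, and the comparisons with $1$ follow from H\"older's inequality.
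The value $1$ is attained for $n=1$.
The value $s_p$ is the limit for $a_j=n^{-1/2}$ as $n\to\infty$, by the free central limit theorem.

\smallskip\noindent
\emph{Step 3: Haar unitaries.}
By \cite[Proposition~3.5]{HL}, a sum of $*$-free $R$-diagonal elements is $R$-diagonal,
and the symmetrized law of its modulus is the free convolution of the symmetrized laws of the moduli of the summands.
The element $a_ju_j$ is $R$-diagonal with modulus $|a_j|$.
Hence $\|\sum_ja_ju_j\|_p^p$ equals $\beta_p(\rho)$ for the weights $|a_j|$.
This proves \eqref{eq:overview-K} and its optimality.
\end{proof}

By the result used in Step~3, the first two bounds in \eqref{eq:overview} also apply to sums of $*$-free $R$-diagonal elements $X_j$,
with $A=\sum_j\|X_j\|_p^p$ and $B=\sum_j\|X_j\|_2^2$.
They give the exact Rosenthal bound in that class for every $p>2$.


\begin{thebibliography}{99}

\bibitem{AJ} O.~Arizmendi and S.~G.~G.~Johnston,
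Free probability via entropic optimal transport, arXiv:2309.12196.

\bibitem{BS} S.~T.~Belinschi and D.~Shlyakhtenko,
Free probability of type B: analytic interpretation and applications,
\emph{Amer. J. Math.} \textbf{134} (2012), 193--234.

\bibitem{Biane} P.~Biane, Processes with free increments,
\emph{Math. Z.} \textbf{227} (1998), 143--174.

\bibitem{Bozejko} M.~Bo\.zejko,
On $\Lambda(p)$ sets with minimal constant in discrete noncommutative groups,
\emph{Proc. Amer. Math. Soc.} \textbf{51} (1975), 407--412.

\bibitem{Buchholz} A.~Buchholz,
Operator Khintchine inequality in non-commutative probability,
\emph{Math. Ann.} \textbf{319} (2001), 1--16.

\bibitem{FK} T.~Fack and H.~Kosaki,
Generalized $s$-numbers of $\tau$-measurable operators,
\emph{Pacific J. Math.} \textbf{123} (1986), 269--300.

\bibitem{FHJSZ} T.~Figiel, P.~Hitczenko, W.~B.~Johnson, G.~Schechtman and J.~Zinn,
Extremal properties of Rademacher functions with applications to the Khintchine and Rosenthal inequalities,
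\emph{Trans. Amer. Math. Soc.} \textbf{349} (1997), 997--1027.

\bibitem{Haagerup} U.~Haagerup, The best constants in the Khintchine inequality,
\emph{Studia Math.} \textbf{70} (1981), 231--283.

\bibitem{HL} U.~Haagerup and F.~Larsen,
Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras,
\emph{J. Funct. Anal.} \textbf{176} (2000), 331--367.

\bibitem{Hei25} O.~Hein\"avaara, Tracial joint spectral measures,
\emph{Invent. Math.} \textbf{239} (2025).

\bibitem{Hei26} O.~Hein\"avaara, Convolution comparison measures, arXiv:2602.10373.

\bibitem{IS} R.~Ibragimov and Sh.~Sharakhmetov,
On an exact constant for the Rosenthal inequality,
\emph{Theory Probab. Appl.} \textbf{42} (1997), 294--302.

\bibitem{JPX} M.~Junge, J.~Parcet and Q.~Xu,
Rosenthal type inequalities for free chaos,
\emph{Ann. Probab.} \textbf{35} (2007), 1374--1437.

\bibitem{Maassen} H.~Maassen, Addition of freely independent random variables,
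\emph{J. Funct. Anal.} \textbf{106} (1992), 409--438.

\bibitem{NS} A.~Nica and R.~Speicher,
\emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

\bibitem{Pinelis} I.~Pinelis, Exact Rosenthal-type bounds,
\emph{Ann. Probab.} \textbf{43} (2015), 2511--2544.

\bibitem{Rosenthal} H.~P.~Rosenthal,
On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables,
\emph{Israel J. Math.} \textbf{8} (1970), 273--303.

\bibitem{Soong} C.-X.~Soong,
Higher-order convex orders under free additive convolution, arXiv:2609.35901.

\bibitem{Utev} S.~A.~Utev, Extremal problems in moment inequalities,
in \emph{Limit Theorems of Probability Theory}, Trudy Inst. Mat. \textbf{5}, Nauka, Novosibirsk, 1985, 56--75.

\bibitem{V86} D.~Voiculescu, Addition of certain non-commuting random variables,
\emph{J. Funct. Anal.} \textbf{66} (1986), 323--346.

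\bibitem{V93} D.~Voiculescu,
The analogues of entropy and of Fisher's information measure in free probability theory, I,
\emph{Comm. Math. Phys.} \textbf{155} (1993), 71--92.

\end{thebibliography}

\end{document}
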